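\documentclass[12pt,reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{summarythm}{Theorem}
\renewcommand{\thesummarythm}{\Alph{summarythm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Flag}{\mathcal{F}l_r}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\glie}{\mathfrak{gl}}
\newcommand{\shEnd}{\mathcal{E}nd}
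\newcommand{\shHom}{\mathcal{H}om}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Scal}{Scal}

\title{K-stability of flag bundles from a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Isopoussu's theorems relating the K-stability of a
flag bundle to the slope stability of the underlying vector bundle. The weight
of the relevant test configuration is read off from the trace of a product of
two diagonal matrices in a representation of $\glie_n$. No characteristic class
beyond $c_1$ is needed.

The argument requires no restriction on the partition defining the
polarisation. Over a curve it gives the Yau-Tian-Donaldson correspondence for
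every polarised flag bundle. Over a base of any dimension it shows that a slope
unstable bundle has K-unstable flag bundles in adiabatic polarisations.
\end{abstract}

\section{Introduction}

The Yau-Tian-Donaldson (YTD) correspondence predicts that a polarised manifold
carries a K\"ahler metric of constant scalar curvature (a \emph{cscK metric})
exactly when it is stable in an algebraic sense. The notion of stability is
tested on one-parameter degenerations, each of which has a numerical invariant,
the \emph{Donaldson-Futaki invariant}. For a manifold built from a vector
bundle $E$, one expects this condition to reflect the slope stability of $E$.
Isopoussu \cite{Iso} confirmed the expectation for bundles of flag varieties,
for a restricted family of polarisations. The purpose of this paper is to
prove his two main results, Theorems A and B of \cite{Iso}, more simply.

The idea is the following. A weighted filtration of $E$ gives two diagonal
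matrices: the matrix $\xi$ of its weights, and the matrix $\eta$ of the slopes
of its graded pieces. In any representation of the general linear group, the
eigenspaces of $\xi$ give vector bundles whose degrees are traces of $\eta$.
The total weight of the associated degeneration is therefore the trace of the
product of $\xi$ and $\eta$ in that representation. Since $\slie_n$ has only
one invariant bilinear form up to scale, this is a multiple of $\tr(\xi\eta)$,
and the multiple is given by the Casimir operator.

Section \ref{sec:prelim} collects the standard results we use and Section
\ref{sec:trace} proves the trace identity. Donaldson-Futaki invariants are
computed in Section \ref{sec:flags}, which settles the unstable case. Section
\ref{sec:unif} treats polystable and semistable bundles over a curve.

\subsection{Background}

\paragraph{Projective bundles.}
Over a curve, the theorem of Narasimhan and Seshadri \cite{NS} produces cscK
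metrics on $\PP E$ when $E$ is polystable \cite{BdB}. Ross and Thomas \cite{RT}
showed that a destabilising subsheaf of $E$ destabilises $\PP E$, for every
polarisation over a curve and for adiabatic polarisations in general. Della
Vedova and Zuddas \cite{DVZ} found the whole weight polynomial over a curve
from the equivariant Chern character of $S^kE$. The quantity $\tr(\xi\eta)$
already appears in their formula. See also \cite{ACGT} for the converse to the
existence statement, and \cite{Keller} for properly semistable bundles.

\paragraph{Flag bundles.}
Isopoussu degenerates $E$ to the sum of a subsheaf and its quotient. He uses
the Littlewood-Richardson rule to express the weight as an Euler characteristic
on the product of the base with $\PP^1$, and evaluates it from a formula for
$\operatorname{ch}_2$ of a Schur power. He obtains that formula by computer for
partitions of length at most four, and from a pushforward theorem of Manivel
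for multiples of the canonical partition. His instability theorems assume one
of these two conditions, which he denotes by $\diamond$.

D'Andrea, Fatighenti and Onorati \cite{DFO} have since computed
$\operatorname{ch}_2$ and $\operatorname{ch}_3$ of all Schur powers in terms of
Casimir elements. Inserting their formula into Isopoussu's calculation is the
shortest route to his theorems that we know from the literature. Our Lemma
\ref{lem:trace} is the classical formula for the Dynkin index \cite{Dynkin},
which also underlies their formula for $\operatorname{ch}_2$. What we add is
that the lemma gives the weight directly. This removes the Chern character
formula, the Littlewood-Richardson rule and the intersection theory on the
product with $\PP^1$ from the proof. The same four sums (Proposition
\ref{prop:sums}) serve for both theorems, including the case of subsheaves
which are not subbundles.

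\subsection{Notation and conventions}

\begin{itemize}\itemsep1pt
\item $(B,L)$ is a smooth polarised complex projective variety of dimension
$b\geq1$. If $b=1$ we write $C$ for $B$ and $g$ for its genus.
\item For a coherent sheaf $W$ on $B$ we put $\deg W=c_1(W).c_1(L)^{b-1}$ and
$\mu_W=\deg W/\rank W$. \emph{Unstable} means not semistable, and
\emph{properly semistable} means semistable but not polystable.
\item $E$ is a vector bundle of rank $n\geq2$ on $B$, and
$r=(r_1<\dots<r_c)$ is a nonempty sequence of integers with $0<r_i<n$.
\item $p\colon Y=\Flag(E)\to B$ is the bundle of flags of quotients
$E\to Q_c\to\dots\to Q_1$ with $\rank Q_i=r_i$.
\item $\lambda=(\lambda_1\geq\dots\geq\lambda_n=0)$ is a partition with
$\lambda_i>\lambda_{i+1}$ exactly for $i\in r$, and $|\lambda|=\sum\lambda_i$.
For a line bundle $A$ on $B$ we put
\[
\shL_\lambda=\bigotimes_{i=1}^c(\det Q_i)^{\lambda_{r_i}-\lambda_{r_i+1}},
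\qquad \shL_\lambda(A)=\shL_\lambda\otimes p^*A .
\]
Every ample line bundle on $Y$ has this form.
\item We attach to $\lambda$ the two positive numbers
\begin{equation}\label{eq:ab}
\alpha=\frac1n\sum_{i<j}(\lambda_i-\lambda_j)^2,\qquad
\beta=\sum_{i<j}(\lambda_i-\lambda_j).
\end{equation}
\end{itemize}

\subsection{Statements of results}

\begin{summarythm}\label{thm:A}
Let $E$ be a vector bundle on a curve $C$, and let $M=\shL_\lambda(A)$ be any
ample line bundle on $Y=\Flag(E)$.
\begin{enumerate}[(i)]
\item If $E$ is polystable, every K\"ahler class on $Y$ contains a cscK metric,
and $(Y,M)$ is K-semistable.
\item If $E$ is unstable, $(Y,M)$ is K-unstable. If $E$ is properly semistable,
$(Y,M)$ is K-semistable but not K-polystable.
\item The following are equivalent: $E$ is polystable; $c_1(M)$ contains a cscK
metric; $(Y,M)$ is K-polystable. If $g\geq2$ and $E$ is simple (for example,
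stable), they are also equivalent to the K-stability of $(Y,M)$.
\end{enumerate}
\end{summarythm}

\begin{summarythm}\label{thm:B}
Let $B$ have any dimension and let $E$ be slope unstable with respect to $L$.
For every $\lambda$ there is an $m_0$ such that $(\Flag(E),\shL_\lambda(L^m))$
is K-unstable for all $m>m_0$.
\end{summarythm}

These contain Theorems A and B of \cite{Iso}. We do not assume $\diamond$, and
in Theorem \ref{thm:A} neither $E$ nor $A$ has to be ample. We use no result
of \cite{Iso}, and we do not discuss its chapters on complete intersections and
on convex combinations of test configurations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flag bundles and the Borel-Weil theorem}

Let $V_{k\lambda}$ be the irreducible representation of $\GL_n$ of highest
weight $k\lambda$. It is a direct summand of $(\CC^n)^{\otimes k|\lambda|}$.
Write $d_k$ for its dimension and $E^{k\lambda}$ for the associated vector
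bundle. The Borel-Weil theorem \cite[Chapter 4]{Weyman} gives
$p_*\shL_\lambda^k=E^{k\lambda}$. Thus $d_k$ is the Hilbert polynomial of a
fibre of $p$, of degree $\dim Y-b$, and
\[
(Y,\shL_\lambda)=(\Proj_B R,\shO(1)),\qquad R=\bigoplus_{k\geq0}E^{k\lambda}.
\]
The algebra $R$ is generated in degree one, because
$\bigoplus V_{k\lambda}$ is a domain whose graded pieces are irreducible.

The vector fields on a flag variety of $\CC^n$ form the Lie algebra $\slie_n$
\cite{Demazure}. Writing $\shEnd_0$ for trace-free endomorphisms, we get
\begin{equation}\label{eq:vf}
p_*T_{Y/B}\cong\shEnd_0E .
\end{equation}

\subsection{Stability of vector bundles}

We use Harder-Narasimhan and Jordan-H\"older filtrations as in
\cite[Chapter 1]{HL}, and the following facts about bundles on a curve.
\begin{enumerate}[(V1)]\itemsep1pt
\item If $E$ is polystable, $\PP E$ is the flat bundle defined by a
homomorphism $\pi_1(C)\to\PU(n)$ \cite{NS}.
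\item Tensor products of semistable bundles are semistable, and tensor products
of polystable bundles are polystable \cite[Chapter 3]{HL}.
\item A semistable bundle of positive degree is ample \cite{Hartshorne}.
\end{enumerate}
A subbundle of a polystable bundle with the same slope is a polystable direct
summand. Conversely, a semistable bundle is polystable if all its subbundles of
the same slope are direct summands.

\subsection{A review of K-stability}

A \emph{test configuration} \cite{Don02} for a polarised manifold $(Y,M)$ of
dimension $N$ is a flat $\GG_m$-equivariant polarised family
$(\Y,\scrL)\to\Aff^1$ whose fibre over $1$ is $Y$, polarised by a power of $M$.
The coordinate function $t$ on $\Aff^1$ has weight $-1$. For $k\gg0$, the
dimension and the total weight of $H^0(\Y_0,\scrL_0^k)$ are polynomials
\[
h(k)=a_0k^N+a_1k^{N-1}+\dotsb,\qquad w(k)=b_0k^{N+1}+b_1k^N+\dotsb .
\]
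The \emph{Donaldson-Futaki invariant} is $\DF=(a_1b_0-a_0b_1)/a_0^2$.
Equivalently,
\begin{equation}\label{eq:DF}
\frac{w(k)}{k\,h(k)}=\frac{b_0}{a_0}-\frac{\DF}{k}+O(k^{-2}).
\end{equation}
The pair $(Y,M)$ is \emph{K-semistable} if $\DF\geq0$ for all test
configurations, and \emph{K-unstable} otherwise. A K-semistable pair is
\emph{K-polystable} if every normal test configuration with $\DF=0$ is a
product, and \emph{K-stable} if every test configuration with $\DF=0$ has
trivial normalisation.

The passage from metrics to stability rests on two general theorems, which are
needed only in Section \ref{sec:unif}.
\begin{enumerate}[(K1)]\itemsep1pt
\item If the Calabi functional
$\|\Scal(\omega)-\overline{\Scal}\|_{L^2(\omega)}$ has infimum zero on the
K\"ahler forms in $c_1(M)$, then $(Y,M)$ is K-semistable \cite{Don05}.
\item Suppose that $c_1(M)$ contains a cscK metric. If $Y$ has no nonzero
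holomorphic vector fields, then $(Y,M)$ is K-stable \cite{Stoppa,StoppaNote}.
In general it is K-polystable \cite{BDL}.
\end{enumerate}
The last assertion of (K2) is used only to extend Theorem \ref{thm:A}(iii)
beyond the case of simple bundles in genus $g\geq2$ considered in \cite{Iso}.

\section{A formula for traces on a Schur power}\label{sec:trace}

Let $\varrho$ denote the action of $\glie_n$ on $V_{k\lambda}$.

\begin{lemma}\label{lem:trace}
For $x\in\slie_n$ and $y\in\glie_n$ we have $\tr\varrho(x)=0$ and
\[
\tr\big(\varrho(x)\varrho(y)\big)
=d_k\,\frac{\alpha k^2+\beta k}{n^2-1}\,\tr(xy).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\slie_n$ is spanned by commutators. It implies
the second when $y$ is scalar, so let $y\in\slie_n$. The left side is an
invariant bilinear form on the simple Lie algebra $\slie_n$, and hence equals
$\kappa\tr(xy)$ for a constant $\kappa$. Summing over a pair of dual bases of
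$\slie_n$, we see that $\kappa(n^2-1)$ is the trace of the Casimir operator
\[
\sum_{i,j}\varrho(e_{ij})\varrho(e_{ji})-\tfrac1n\varrho(I)^2,
\]
where the $e_{ij}$ are the matrix units. This operator is a scalar by Schur's
lemma. Let $v$ be a highest weight vector. For $i<j$ we have
$\varrho(e_{ij})v=0$, so that
$\varrho(e_{ij})\varrho(e_{ji})v=k(\lambda_i-\lambda_j)v$. The scalar is
therefore
\[
k^2\Big(\sum_i\lambda_i^2-\tfrac1n|\lambda|^2\Big)
+k\sum_{i<j}(\lambda_i-\lambda_j)=\alpha k^2+\beta k.\qedhere
\]
\end{proof}

\section{K-stability of flag bundles}\label{sec:flags}

A \emph{weighted filtration} of $E$ consists of subsheaves
$0=E_0\subset E_1\subset\dots\subset E_s=E$, with nonzero torsion free
quotients $G_i=E_i/E_{i-1}$, together with integers $\xi_1>\dots>\xi_s$
satisfying $\sum n_i\xi_i=0$. Here $n_i$ is the rank of $G_i$, and we write
$\mu_i$ for its slope. Put $G=\bigoplus G_i$ and
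\[
\xi=\operatorname{diag}(\xi_1I_{n_1},\dots,\xi_sI_{n_s})\in\slie_n,\qquad
\eta=\operatorname{diag}(\mu_1I_{n_1},\dots,\mu_sI_{n_s}),\qquad
\delta=\frac{\tr(\xi\eta)}{n^2-1}.
\]
We shall use two examples.
\begin{itemize}
\item[(HN)] $E$ is unstable, $E_\bullet$ is its Harder-Narasimhan filtration
and $\xi_i=n!\,(\mu_i-\mu_E)$. Then $\tr(\xi\eta)=\tr(\xi^2)/n!$, so
$\delta>0$.
\item[(JH)] $E$ is a semistable bundle on a curve, $E_\bullet$ is a
Jordan-H\"older filtration and the weights are arbitrary. Then $\eta$ is
scalar, so $\delta=0$.
\end{itemize}
In Section \ref{sec:test} we attach to a weighted filtration a family
$(\Y,\scrL(A))$ over $\Aff^1$ with general fibre $(Y,\shL_\lambda(A))$.
Sections \ref{sec:curve} and \ref{sec:anybase} prove the following two results.

\begin{theorem}\label{thm:DFC}
Let $B=C$ be a curve, let $\shL_\lambda(A)$ be ample, and put
$a=|\lambda|\mu_E+\deg A$. In the cases \textup{(HN)} and \textup{(JH)}, the
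family $(\Y,\scrL(A))$ is a test configuration with
\[
\DF(\Y,\scrL(A))=-\delta\,\frac{\beta a+(g-1)\alpha}{a^2}.
\]
This number is negative in the case \textup{(HN)} and zero in the case
\textup{(JH)}.
\end{theorem}

\begin{theorem}\label{thm:DFB}
For any base $B$ and any weighted filtration, $(\Y,\scrL(L^m))$ is a test
configuration for $m\gg0$, and
\[
\lim_{m\to\infty}m\DF(\Y,\scrL(L^m))=-\frac{b\,\beta\,\delta}{\deg L}.
\]
\end{theorem}

In the case (HN), these give the first statement of Theorem \ref{thm:A}(ii)
and Theorem \ref{thm:B}, respectively.

\subsection{Test configurations from filtrations}\label{sec:test}

We use the Rees construction, as in \cite{Iso}. Let
\[
\shE=\sum_i t^{-\xi_i}E_i[t]\subset E[t,t^{-1}].
\]
Let $\shR=\bigoplus_k\shR_k$ be the $\shO_B[t]$-subalgebra of $R[t,t^{-1}]$
generated by the image of $\shE^{\otimes|\lambda|}$ in $E^\lambda[t,t^{-1}]$.
Define
\[
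\Y=\Proj_{B\times\Aff^1}\shR,\qquad \scrL(A)=\shO(1)\otimes A .
\]
The algebra $\shR$ has no $\CC[t]$-torsion, so $\Y$ is flat over $\Aff^1$.
Inverting $t$ gives $R[t,t^{-1}]$, so the fibres over $t\neq0$ are
$(Y,\shL_\lambda(A))$. The grading by powers of $t$ defines the
$\GG_m$-action. Hence the family is a test configuration as soon as $\scrL(A)$
is ample on $Y$ and on $\Y_0$. As $\shO(1)$ is ample relative to $B$, this
holds for $A=L^m$ with $m\gg0$.

Write $\shR_k=\bigoplus_jt^{-j}F_k^j$. The sheaves $F^j_k$ form a finite
decreasing filtration of $E^{k\lambda}$, and the part of $\shR_k/t\shR_k$ of
weight $j$ is the coherent sheaf $W_{k,j}=F_k^j/F_k^{j+1}$. For a test
configuration, Serre vanishing on $\Y_0$ and for $\Y_0\to B$ gives
\begin{equation}\label{eq:hw}
h(k)=\sum_j\chi(W_{k,j}\otimes A^k),\qquad
w(k)=\sum_jj\,\chi(W_{k,j}\otimes A^k)\qquad(k\gg0).
\end{equation}

Let $U\subset B$ be the open set on which $G$ is locally free. Its complement
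has codimension at least two. On $U$ the filtration $E_\bullet$ splits locally.
Thus $\shE$ is a vector bundle on $U\times\Aff^1$ which restricts to $G$ at
$t=0$, with $G_i$ in weight $\xi_i$. Over $U$ we then have
$\shR_k=\shE^{k\lambda}$ and $\Y=\Flag(\shE)$. In particular $W_{k,j}|_U$ is
the summand of $G^{k\lambda}|_U$ associated to the eigenspace
\[
V_{k,j}=\ker(\varrho(\xi)-j)\subset V_{k\lambda},
\]
which is a representation of $\prod_i\GL_{n_i}$.

\begin{proposition}\label{prop:sums}
We have
\begin{align*}
\sum_j\rank W_{k,j}&=d_k, & \sum_j\deg W_{k,j}&=d_k\,k|\lambda|\mu_E,\\
\sum_jj\rank W_{k,j}&=0, & \sum_jj\deg W_{k,j}&=d_k\,\delta\,(\alpha k^2+\beta k).
\end{align*}
\end{proposition}

\begin{proof}
The determinant of $V_{k,j}$ is a character $\prod_i\det_i^{z_i}$ of
$\prod_i\GL_{n_i}$. So $\det W_{k,j}\cong\bigotimes_i(\det G_i)^{z_i}$ on $U$,
and therefore on $B$. Differentiating the character in the direction $\eta$,
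we find
\[
\deg W_{k,j}=\sum_iz_in_i\mu_i=\tr\big(\varrho(\eta)|_{V_{k,j}}\big).
\]
The sums in the first row are thus $d_k$ and $\tr\varrho(\eta)$, and those in
the second row are $\tr\varrho(\xi)$ and $\tr(\varrho(\xi)\varrho(\eta))$. Now
apply Lemma \ref{lem:trace}, noting that $\eta-\mu_EI\in\slie_n$ and that
$\varrho(I)=k|\lambda|$.
\end{proof}

\subsection{Flag bundles over a curve}\label{sec:curve}

Here $U=C$, so $\Y=\Flag(\shE)$ is smooth over $\Aff^1$ and $\Y_0=\Flag(G)$.
The next lemma is related to the description of the nef cone of $Y$ in
\cite{BP}. We give a direct proof.

\begin{lemma}\label{lem:ample}
In the cases \textup{(HN)} and \textup{(JH)}, if $M=\shL_\lambda(A)$ is ample
on $Y$, then $\scrL(A)$ is ample on $\Y_0$.
\end{lemma}

\begin{proof}
In both cases $G_i$ is semistable of slope $\mu_E+\varepsilon\xi_i$, for some
$\varepsilon\geq0$ independent of $i$. By (V2), the part of
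$G^{\otimes k|\lambda|}$ of weight $j$ is semistable of slope
$k|\lambda|\mu_E+\varepsilon j$. The same is true of its summand $W_{k,j}$.

Fix a divisor $D$ of degree $2$ on $C$, and take $k$ so large that
$H^1(Y,M^k(-p^*D))=0$. Then $H^1(C,E^{k\lambda}\otimes A^k(-D))=0$. Let
$W=W_{k,j}\otimes A^k$ with $j$ the least weight that occurs. This is a
quotient of $E^{k\lambda}\otimes A^k$, so $H^1(C,W(-D))=0$, and Riemann-Roch
gives $\mu_W\geq g+1>0$. Hence all the nonzero $W_{k,j}\otimes A^k$ have
positive slope, and their sum $G^{k\lambda}\otimes A^k$ is ample by (V3).
Finally, $\Y_0$ embeds in $\PP(G^{k\lambda}\otimes A^k)$, with the hyperplane
bundle restricting to $\scrL(A)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DFC}]
By Lemma \ref{lem:ample} we have a test configuration. Riemann-Roch on $C$,
Equation \eqref{eq:hw} and Proposition \ref{prop:sums} give
\[
h(k)=d_k\,(ak+1-g),\qquad w(k)=d_k\,\delta\,(\alpha k^2+\beta k).
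\]
As $h$ is the Hilbert polynomial of an ample line bundle on $Y$, we have $a>0$.
The formula for $\DF$ follows from \eqref{eq:DF} on expanding
\[
\frac{w(k)}{k\,h(k)}=\delta\,\frac{\alpha k+\beta}{ak+1-g}.
\]

It remains to show that $\beta a+(g-1)\alpha>0$ in the case (HN). This is clear
for $g\geq1$. If $g=0$, write $E=\bigoplus\shO(q_i)$ with
$q_1\leq\dots\leq q_n$, where $q_1<q_n$ because $E$ is unstable. The quotients
$\bigoplus_{i\leq r_l}\shO(q_i)$ define a section of $p$, on which the ample
bundle $\shL_\lambda(A)$ has degree $\deg A+\sum\lambda_iq_i>0$. Therefore
\[
a>|\lambda|\mu_E-\sum_i\lambda_iq_i
=\frac1n\sum_{i<j}(\lambda_i-\lambda_j)(q_j-q_i)
\geq\frac{\lambda_1}{n}\geq\frac\alpha\beta .
\]
The second inequality keeps only the term $(i,j)=(1,n)$. The third follows from
\eqref{eq:ab}, since $\lambda_i-\lambda_j\leq\lambda_1$.
\end{proof}

\subsection{Flag bundles over a base of higher dimension}\label{sec:anybase}

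\begin{proof}[Proof of Theorem \ref{thm:DFB}]
Let $h_m(k)$ and $w_m(k)$ be the sums in \eqref{eq:hw} for $A=L^m$. For a
coherent sheaf $W$ on $B$, Riemann-Roch shows that $\chi(W\otimes L^l)$ is a
polynomial in $l$ of the form
\[
\rank W\cdot\chi(L^l)+\deg W\,\frac{l^{b-1}}{(b-1)!}
+(\text{terms of degree at most }b-2).
\]
So for fixed $k$ both $h_m(k)$ and $w_m(k)$ are polynomials in $m$ of degree at
most $b$. By Proposition \ref{prop:sums},
\begin{equation}\label{eq:limits}
\frac{h_m(k)}{m^b}\longrightarrow h_\infty(k)=d_k\,\frac{k^b\deg L}{b!},
\qquad
\frac{w_m(k)}{m^{b-1}}\longrightarrow
w_\infty(k)=d_k\,\delta\,(\alpha k^2+\beta k)\,\frac{k^{b-1}}{(b-1)!}
\end{equation}
as $m\to\infty$.

Choose $b+1$ values of $m$ for which we have a test configuration. For these
values, and for $k$ beyond some $k_0$, the functions $h_m(k)$ and $w_m(k)$ are
polynomials in $k$ of degrees at most $N=\dim Y$ and $N+1$. By Lagrange
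interpolation in $m$, the same is true for every $m$, with the same $k_0$.
The degrees being bounded, the limits \eqref{eq:limits} hold coefficient by
coefficient.

The expression $(a_1b_0-a_0b_1)/a_0^2$ is continuous where $a_0\neq0$, and
$h_\infty$ has degree exactly $N$. Its value on the pair
$(h_m/m^b,\,w_m/m^{b-1})$ is $m\DF(\Y,\scrL(L^m))$. Since
\[
\frac{w_\infty(k)}{k\,h_\infty(k)}
=\frac{b\,\delta}{\deg L}\Big(\alpha+\frac\beta k\Big),
\]
its value on $(h_\infty,w_\infty)$ is $-b\beta\delta/\deg L$ by \eqref{eq:DF}.
\end{proof}

\begin{remark}
For a saturated subsheaf $F\subset E$ of rank $f$ with weights $(n-f,-f)$, we
have $\delta=nf(\mu_F-\mu_E)/(n^2-1)$. The two formulae then agree with those
of \cite[Chapter 5]{Iso}, up to a factor $n$ due to the scaling of the action.
The constant $H_\lambda$ used there is $\beta/(n-1)$.
\end{remark}

\section{Uniformisation of flag bundles over Riemann surfaces}\label{sec:unif}

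We now complete the proof of Theorem \ref{thm:A}. The base is a curve
throughout, and $M$ is an ample line bundle on $Y$.

\subsection{Polystable bundles}

The metrics are the usual local products, as in \cite{BdB} and
\cite[Chapter 6]{Iso}.

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
By (V1) we have $Y=(\widehat C\times\Phi)/\pi_1(C)$, where $\widehat C$ is the
universal cover and $\pi_1(C)$ acts on the flag variety $\Phi$ through
$\PU(n)$. Let $\Omega$ be a K\"ahler class on $Y$. By averaging, $\Omega|_\Phi$
contains a $\PU(n)$-invariant K\"ahler form, whose scalar curvature is constant
by homogeneity. Its pullback to $\widehat C\times\Phi$ descends to a closed
form $\theta$ on $Y$.

Let $\omega_C$ be a K\"ahler form of constant curvature on $C$. The class
$\Omega-[\theta]$ vanishes on the fibres, so by the Leray-Hirsch theorem it
equals $\tau[p^*\omega_C]$ for a real number $\tau$. With $N=\dim Y$ we have
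$\theta^N=0$, and so
\[
0<\Omega^N=N\tau\int_Y\theta^{N-1}\wedge p^*\omega_C .
\]
Hence $\tau>0$, and $\theta+\tau p^*\omega_C\in\Omega$ is locally a product of
cscK metrics. K-semistability follows from (K1).
\end{proof}

\subsection{Properly semistable bundles and K-polystability}

\begin{lemma}\label{lem:nonproduct}
If $E$ is properly semistable and $G$ is its Jordan-H\"older graded bundle,
then $\Flag(E)$ and $\Flag(G)$ are not isomorphic.
\end{lemma}

\begin{proof}
Semistable bundles on $\PP^1$ are polystable, so $g\geq1$. Every map from a
flag variety to $C$ is then constant, and an isomorphism
$\Flag(E)\cong\Flag(G)$ must cover an automorphism $\sigma$ of $C$. By
\eqref{eq:vf} it gives $\shEnd\,E\cong\sigma^*\shEnd\,G$, which is polystable
of degree zero by (V2).

Let $F\subset E$ be a subbundle with $\mu_F=\mu_E$. The subbundle
$\shHom(E,F)\subset\shEnd\,E$ has degree zero and is therefore polystable. The
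restriction map $\shHom(E,F)\to\shEnd\,F$ is surjective with kernel of degree
zero, so it splits. A lift of the identity of $F$ shows that $F$ is a direct
summand of $E$. Thus $E$ is polystable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
The unstable case was settled in Section \ref{sec:flags}. Let $E$ be properly
semistable and let $(\Y,\scrL)$ be the test configuration of the case (JH). It
is smooth, it has $\DF=0$ by Theorem \ref{thm:DFC}, and it is not a product by
Lemma \ref{lem:nonproduct}. So $(Y,M)$ is not K-polystable.

K-semistability follows from a well-known deformation argument. As $G$ is
polystable, part (i) provides a Hermitian metric on $\scrL_0$ whose curvature
is cscK. Extend it to a smooth Hermitian metric on $\scrL$. For small $t$ the
curvature restricts to a K\"ahler form $\omega_t$ on $\Y_t$. Since
$\Y\to\Aff^1$ is smooth and proper, the Calabi functional of $\omega_t$ is
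continuous in $t$, and so tends to zero with $t$. But
$(\Y_t,\scrL_t)\cong(Y,M)$ for $t\neq0$, so (K1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(iii)]
If $E$ is polystable, $c_1(M)$ contains a cscK metric by part (i). A cscK
metric gives K-polystability by (K2), and K-polystability forces $E$ to be
polystable by part (ii).

Now let $g\geq2$ and let $E$ be simple. Then $H^0(Y,p^*T_C)=0$, and
$H^0(Y,T_{Y/C})=0$ by \eqref{eq:vf}. Thus $Y$ has no nonzero holomorphic vector
fields, and a cscK metric gives K-stability by the first assertion of (K2).
Conversely, K-stability implies K-polystability.
\end{proof}

\end{document}
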